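\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Av}{\mathbb E}
\newcommand{\hf}{\frac12}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Fock}{\mathfrak F}
\newcommand{\sA}{\mathscr A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\hgl}{\widehat{\rm gl}_{\infty|\infty}}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
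\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Modules over Lie superalgebras of infinite rank]
{Quasi-finite and unitarizable modules over Lie superalgebras of infinite rank,
without highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all irreducible quasi-finite modules over the Lie superalgebras
$\hgl$, $\hA$, $\hC$ and $\hD$, and describe all their unitarizable modules on
which the central element acts by a scalar. No highest weight is assumed in either
case, and no grading or finiteness in the second. An irreducible quasi-finite
module is a highest weight module, a lowest weight module, the natural module or
its dual. Howe duality extends to an equivalence between unitarizable modules and
equivariant unitarizable modules over an algebra of free fields. Consequently every
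graded irreducible unitarizable module is one of the quasi-finite highest weight
modules found by Lam and Zhang, whereas each admissible non-zero central charge
carries a continuum of irreducible unitarizable modules without weight vectors.

\bigskip
\noindent{\bf Key words}: Lie superalgebras of infinite matrices, quasi-finite
modules, unitarizable modules, free fields, Howe duality.
\end{abstract}
\maketitle

\section{Introduction}

Quadratic expressions in free fermions and bosons generate central extensions of
Lie superalgebras of infinite matrices. These superalgebras govern much of the
representation theory of the super $W_{1+\infty}$ algebra and its subalgebras
\cite{KR,CW}. Two classes of their modules stand out: the quasi-finite modules,
which are graded with finite dimensional components, and the unitarizable modules,
which can serve as spaces of quantum states.

For $\hgl$ and its subalgebras $\hA$, $\hC$ and $\hD$, Lam and Zhang \cite{LZ}
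determined which irreducible highest weight modules are quasi-finite, and which of
these are unitarizable for a natural $\ast$-structure. The unitarizable ones,
denoted $L(\Lambda(\la))$, are the constituents of Fock spaces. Howe duality labels
them by the irreducible representations of a classical group $G$. Later work on
homology and characters, such as \cite{CK,CLW}, remains within highest weight
categories. In this paper we remove the highest weight hypothesis from the first
classification, and both the highest weight and the quasi-finiteness hypotheses
from the second.

Our main result, Theorem \ref{main}, describes all unitarizable modules on which
the central element acts by a scalar. The module need not be graded or finitely
generated, and need not contain a weight vector. The normalized central charge must
be a non-negative integer $n$, even in the case of $\hC$. Let $G=GL(n)$ for $\hgl$
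and $\hA$, $G=Sp(n)$ for $\hC$, and $G=O(n)$ for $\hD$. Then taking $G$-invariants
is an equivalence from the category of smooth $G$-equivariant unitarizable modules
over the algebra of free fields to the category of unitarizable modules with this
central charge. Thus every such module has a canonical free field realization.

It follows that a unitarizable weight module is a direct sum of modules
$L(\Lambda(\la))$, and that a graded irreducible unitarizable module is
automatically a quasi-finite highest weight module (Theorem \ref{graded}). One
might hope that the word ``graded'' could be deleted. This is false at every
admissible $n>0$ (Proposition \ref{examples}). The correct statement is that the
irreducible unitarizable modules correspond to irreducible equivariant unitarizable
modules over Weyl algebras in finitely many variables (Theorem \ref{irreducible});
we do not attempt to list the latter. We also show that, at non-zero central
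charge, all other choices of signs in the $\ast$-structure reduce to the one used
in \cite{LZ} (Proposition \ref{signs}). The other choices at central charge zero
are not treated.

Our second result, Theorem \ref{qf}, states that the natural module and its dual
are the only irreducible quasi-finite modules with neither a highest nor a lowest
weight. Such trichotomies were proved by Mathieu \cite{M} for the Virasoro algebra,
by Su \cite{Su} for $W_{1+\infty}$, and by Chen, Chen, Liu and Su \cite{CCLS} for
its subalgebras defined by polynomial ideals. The device of moving two coordinates
of a weight by the Weyl group, used in Section \ref{sect-qf}, also appears in
\cite[Theorem 4.1]{CCLS} for uniformly bounded modules. The bibliography of
\cite{CCLS} records a classification for the superalgebra of differential operators
as well. We have not been able to consult it, and the case of $\hgl$ in Theorem
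\ref{qf} may be derivable from it through the homomorphisms of \cite{CW}. Our proof
is direct and covers the orthosymplectic cases at the same time.

The earlier result closest to Theorem \ref{main} is due to Bakalov, Nikolov, Rehren
and Todorov \cite{BNRT}. They showed that the irreducible unitary representations
of $\mathfrak u(\infty,\infty)$ and $\mathfrak{sp}(\infty,\R)$ occur in Fock spaces,
and hence satisfy determinantal relations, provided that the Hamiltonian is
diagonalizable and bounded below with finite dimensional eigenspaces. In finite rank,
positivity of odd anticommutators forces irreducible \emph{admissible} unitarizable
modules to have a highest or lowest weight \cite{FN}; see \cite{GV,Sch,GPRZ} for the
classification of these weights in type $A$. We apply the same positivity to
infinite sums of odd root vectors. We then derive the determinantal relations
directly from unitarity, and recover the free fields from the module. This last
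step is an algebraic counterpart of the Doplicher--Roberts reconstruction
\cite{DR}, carried out by induction through a conditional expectation in the manner
of Rieffel \cite{R}.

Section \ref{sect-prel} recalls the invariant theory that we need. Section
\ref{sect-alg} introduces a common notation for the four superalgebras and proves
that both classes of modules are smooth. Sections \ref{sect-qf} and \ref{sect-un}
treat the quasi-finite and the unitarizable modules respectively, and are
independent of each other. Section \ref{sect-signs} concerns other
$\ast$-structures.

\section{Preliminaries}\label{sect-prel}

The ground field is $\C$. Modules are $\Z_2$-graded and homomorphisms are even.
When listing modules we ignore shifts of parity and of degree.

\subsection{Unitarizable modules}
A $\ast$-structure on a Lie superalgebra is an even anti-linear involution $\omega$
with $\omega([x,y])=[\omega(y),\omega(x)]$. A module is \emph{unitarizable} if it
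has a positive definite Hermitian form which is contravariant, that is,
$\langle xv,w\rangle=\langle v,\omega(x)w\rangle$. Forms are anti-linear in the
first argument, and we may and do take the even and odd subspaces to be orthogonal.
For odd $x$ we have
\begin{equation}\label{odd}
\langle v,[x,\omega(x)]v\rangle=\|xv\|^2+\|\omega(x)v\|^2\ge0 .
\end{equation}
For associative superalgebras we write the involution as $a\mapsto a^*$, with
$(ab)^*=b^*a^*$.

\subsection{Classical invariant theory}\label{invariants}
Let $W=\C^n$ and let $G$ be $GL(n)$, $Sp(n)$ or $O(n)$. We call these cases types
$A$, $C$ and $D$, and put
\[
m=n+1\quad\text{in types $A$, $D$},\qquad m=\tfrac n2+1\quad\text{in type $C$}.
\]
Let $X,Y$ be superspaces, with $Y=X$ in types $C$ and $D$. Symmetric and exterior
powers are taken in the super sense. Let $Q$ be $X\otimes Y$, $\Lambda^2X$ or
$\Sym^2X$ in types $A$, $C$, $D$ respectively, and write $(x,y)$ for the image of
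$x\otimes y$ in $Q$. Let $P=(X\otimes W)\oplus(Y\otimes W^*)$ in type $A$ and
$P=X\otimes W$ otherwise. Contraction of the indices of $W$ defines a homomorphism
\[
\phi:\Sym(Q)\longrightarrow\Sym(P)^G .
\]
Let $\Delta(x_1,\dots,x_m;y_1,\dots,y_m)\in\Sym^m(Q)$ be the determinant
$\det((x_i,y_j))$ in types $A$ and $D$. In type $C$ let it be the Pfaffian of the
matrix of pairings of the $2m$ vectors. When some vectors are odd, signs are
inserted by the usual rule.

\begin{thm}[\cite{W,DP,H}]\label{FT}
The map $\phi$ is surjective, and its kernel is the ideal generated by the elements
$\Delta(x_1,\dots,x_m;y_1,\dots,y_m)$.
\end{thm}

For purely even spaces these are the first and second fundamental theorems. The
super case follows formally. Indeed, the degree $k$ part of $\phi$ is obtained from
its multilinear part by the exact functor $-\otimes_{\mathfrak S_{2k}}X^{\otimes2k}$,
or by its analogue for $\mathfrak S_k\times\mathfrak S_k$ in type $A$.

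\begin{lem}\label{polar}
Fix homogeneous bases of $X$ and $Y$. Let $x\in X$, $y\in Y$ be odd basis vectors,
equal in type $C$ and distinct otherwise, and let $x_i,y_j$ be basis vectors other
than $x,y$. Let $\partial_i$ and $\partial'_j$ be the superderivations of $\Sym(Q)$
induced by the linear maps $x\mapsto x_i$ and $y\mapsto y_j$ which kill the other
basis vectors. Then $\partial_1\cdots\partial_m\partial'_1\cdots\partial'_m(x,y)^m$
is a non-zero multiple of $\Delta(x_1,\dots,x_m;y_1,\dots,y_m)$.
\end{lem}

\begin{proof}
As $x$ and $y$ are odd, all terms of $\Delta(x,\dots,x;y,\dots,y)$ have the same
sign, so this element is a non-zero multiple of $(x,y)^m$. The map $\Delta$ is
equivariant, and it factors through $\Lambda^mX\otimes\Lambda^mY$, or through
$\Lambda^{2m}X$ in type $C$. In an exterior power, substituting $x_1,\dots,x_k$
successively in $x^k$ gives $\pm k!\,x_1\wedge\dots\wedge x_k$.
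\end{proof}

\section{Lie superalgebras of infinite rank}\label{sect-alg}

\subsection{Definitions and notation}
We follow \cite[Section 3]{LZ}. Let $I=\hf\Z$ for $\hgl$, and
$I=\hf\Z\setminus\{0\}$ for $\hA$, $\hC$, $\hD$. The \emph{natural module} $V$ has a
basis $e_p$, $p\in I$, where $e_p$ has degree $-p$ and is even exactly when
$p\in\Z$. The matrices on $V$ with finitely many non-zero diagonals form a
$\hf\Z$-graded Lie superalgebra, in which the matrix unit $e_{pq}$ has degree $q-p$.
Let $J_p=1$ for $p\le0$ and $J_p=0$ for $p>0$, and put $J=\sum J_pe_{pp}$. The
cocycle $\Str([J,x]y)$ defines a central extension by an element $C$. This
extension is $\hgl$ or $\hA$, and we say that these have type $A$.

The subalgebras $\hC$ and $\hD$ of $\hA$, of types $C$ and $D$, are spanned by $C$
and the matrices preserving the bilinear form whose non-zero values are
\begin{align*}
\hC:&\quad (e_i|e_{-i})=\sgn(i),\quad (e_r|e_{-r})=1,\\
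\hD:&\quad (e_i|e_{-i})=1,\quad (e_r|e_{-r})=\sgn(r),
\end{align*}
for non-zero $i\in\Z$ and $r\in\hf+\Z$. These matrices are the fixed points of an
involutive automorphism $\theta$ with $\theta(e_{pq})=\pm e_{-q,-p}$ and
$\theta(e_{pp})=-e_{-p,-p}$.

From now on $\g=\bigoplus_k\g_k$ is any of the four superalgebras, and $\g^f$ is the
subalgebra spanned by $C$ and the finite matrices in $\g$. Put
\[
\begin{array}{llll}
E_{pq}=e_{pq}, & K=C, & \bar p=p & \text{in type $A$},\\
E_{pq}=e_{pq}+\theta(e_{pq}),\ & K=2C,\ & \bar p=|p|\ & \text{in types $C$, $D$}.
\end{array}
\]
A module has \emph{level} $n$ if $K$ acts on it by the scalar $n$. Set
$h_p=(-1)^{2p}E_{pp}+J_pK$. For $a\ne b$ and $\bar t\notin\{\bar a,\bar b\}$, direct
computation gives
\begin{equation}\label{rel}
[E_{at},E_{tb}]=E_{ab},\qquad [E_{at},E_{ta}]=(-1)^{2a}(h_a-h_t).
\end{equation}

The elements of $\Omega=\{\bar p\mid p\in I\}$ are called \emph{modes}. For
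$p\in\Omega$ let $N_p=E_{pp}$ if $p>0$ and $N_p=-E_{pp}$ if $p\le0$. The
\emph{energy operator}
\[
H=\sum_{p\in\Omega}|p|\,N_p\in\g_0
\]
satisfies $[H,x]=-kx$ for $x\in\g_k$. We record a weight $\mu$ by the eigenvalues
$\mu_p$ of the $N_p$, called its \emph{entries}. Let $\delta_p$ be the coordinate
vectors, and put $\ep_a=\delta_{\bar a}$ for $a>0$ and $\ep_a=-\delta_{\bar a}$ for
$a\le0$. Then $E_{ab}$ has weight $\ep_a-\ep_b$. The non-zero $E_{ab}$ with $a\neq b$
are the \emph{root vectors}.

For a function $s:I\to\{\pm1\}$ define
\[
\omega_s\Big(\sum c_{pq}e_{pq}\Big)=\sum s_ps_q\,\overline{c_{pq}}\,e_{qp},
\qquad \omega_s(C)=C .
\]
If $\omega_s$ preserves $\g$, it is a $\ast$-structure on $\g$, and
$\omega_s(E_{pq})=s_ps_qE_{qp}$. The $\ast$-structure $\omega$ of \cite{LZ} is the
one for which $s_p=-1$ exactly when $p$ is a negative element of $\hf+\Z$. Except in
Lemma \ref{smooth-un} and Section \ref{sect-signs}, $s$ denotes this function and
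unitarizability refers to $\omega$.

\subsection{Smooth modules}
For $R\in\N$ let $\ft_R$ consist of the matrices in $\g$ whose $(p,q)$ entry vanishes
unless $p,q\ge R$ or $p,q\le-R$. This is a subalgebra, and $\g=\g^f+\ft_R$. A
$\g$-module is \emph{smooth} if each vector is killed by some $\ft_R$.

In a smooth module a matrix acts on a given vector as do all its sufficiently large
finite truncations. The same rule extends to $\g$ any $\g^f$-module in which each
vector is killed by some $\ft_R\cap\g^f$. So for smooth modules, submodules,
homomorphisms and contravariant forms can all be tested on $\g^f$.

\begin{lem}\label{generate}
The algebra $\ft_R$ is generated by its elements of degree $\pm\hf$.
\end{lem}

\begin{proof}
It suffices to treat the matrices with finitely many non-zero diagonals indexed by
$\{R,R+\hf,\dots\}$, since $\ft_R$ is the sum of one or two copies of this algebra.
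For $k>0$, the matrix $\sum c_pe_{p,p+k}$ is a finite sum of such matrices in which
$p$ runs through one class modulo an integer larger than $k+1$. Each of these is an
iterated bracket of $\sum c_pe_{p,p+\hf}$, $\sum e_{p+\hf,p+1}$, and so on. Negative
degrees are similar. A diagonal matrix can be written recursively as
$\sum c_p(e_{pp}+e_{p+\hf,p+\hf})$. The part of this sum with $p$ in one class modulo
$\Z$ equals $[\sum c_pe_{p,p+\hf},\sum e_{p+\hf,p}]$.
\end{proof}

A $\hf\Z$-graded module $M=\bigoplus M_j$ is \emph{quasi-finite} if every $M_j$ is
finite dimensional. The next argument is a standard one; compare \cite{KR} and
\cite[Lemma 2.3]{CCLS}.

\begin{lem}\label{smooth-qf}
Every quasi-finite module is smooth.
\end{lem}

\begin{proof}
Fix $j$ and $k=\pm\hf$, and put $h=\sum_{p\in\Omega}p^2E_{pp}$. The kernel of
$\g_k\to{\rm Hom}(M_j,M_{j+k})$ has finite codimension and is stable under $\ad h$.
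Hence it contains $f(\ad h)\g_k$ for some non-zero polynomial $f$. On
$\ft_R\cap\g_k$ the operator $\ad h$ multiplies the $(p,p+k)$ entry by
$\pm(p^2-(p+k)^2)$. So $f(\ad h)$ is invertible on this space for large $R$, and
then $\ft_R\cap\g_k$ kills $M_j$. Now apply Lemma \ref{generate}.
\end{proof}

\begin{lem}\label{smooth-un}
Every module which is unitarizable with respect to some $\omega_s$ is smooth.
\end{lem}

\begin{proof}
Fix a vector $v$. Let $T$ be the set of modes $p$ with $|p|\ge1$ in one class modulo
$\Z$. For $c\in\C^T$ put $x(c)=\sum_{p\in T}c_pE_{p,p+\hf}$, and define a linear
functional on $\R^T$ by
\[
\varphi(d)=\Big\langle v,\Big(\sum_{p\in T}d_p\,s_ps_{p+\hf}
(E_{pp}+E_{p+\hf,p+\hf})\Big)v\Big\rangle .
\]
The pairs $\{p,p+\hf\}$ are disjoint, so \eqref{odd} and \eqref{rel} give
\[
\varphi\big((|c_p|^2)_p\big)=\|x(c)v\|^2+\|\omega_s(x(c))v\|^2 .
\]
In particular $\varphi$ is non-negative on non-negative sequences. Suppose that for
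every $R$ there is a sequence $d^{(R)}\ge0$, supported in $|p|\ge R$, with
$\varphi(d^{(R)})\ge1$. The sum $d=\sum_Rd^{(R)}$ is finite in each coordinate, and
$\varphi(d)\ge\varphi(d^{(1)}+\dots+d^{(k)})\ge k$ for all $k$, which is absurd.
Therefore $x(c)$ and $\omega_s(x(c))$ kill $v$ whenever $c$ is supported in
$|p|\ge R$, for some fixed $R$. Use both classes modulo $\Z$ and apply Lemma
\ref{generate}.
\end{proof}

\section{Classification of irreducible quasi-finite modules}\label{sect-qf}

Let $L(\xi)$ be the irreducible module of highest weight $\xi\in\g_0^*$. Call $\xi$
\emph{finitely supported} if it vanishes on some $\g_0\cap\ft_R$. By
\cite[Section 4]{LZ}, $L(\xi)$ is quasi-finite if and only if $\xi$ is finitely
supported. We write $M^\vee=\bigoplus M_j^*$ for the restricted dual of $M$.

\subsection{Weights}
Let $M$ be a non-zero quasi-finite module with no proper non-zero graded submodule.
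Choose a homogeneous common eigenvector $v$ of the abelian algebra $\g_0$, and assign
it degree $0$. By Lemma \ref{smooth-qf}, $\ft_Rv=0$ for some $R$, and $M=U(\g^f)v$.
Hence $M$ is a weight module of some level $n\in\C$, and each weight has finitely many
non-zero entries. The grading is given by $-H$ up to a constant, so every submodule is
graded.

Let $e(\mu)\in\hf\Z$ be the eigenvalue of $H$ on the weight $\mu$ minus its eigenvalue
on $v$. By quasi-finiteness,
\begin{equation}\label{finite}
\text{only finitely many weights have a given energy $e(\mu)$.}
\end{equation}
Call the modes $p$ with $|p|\ge R$, and the corresponding entries, \emph{outer}. The
outer entries of all weights are integers.

\begin{lem}\label{string}
Let $p,q\in I$ satisfy $|p|,|q|\ge R$, $\bar p\ne\bar q$, $p-q\in\Z$ and
$E_{pq}v=E_{qp}v=0$. Let $\mu$ be a weight and put $k=\mu(E_{pp}-E_{qq})$. Then
$\mu-j(\ep_p-\ep_q)$ is a weight for every integer $j$ between $0$ and $k$.
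\end{lem}

\begin{proof}
The element $[E_{pq},E_{qp}]$ equals $E_{pp}-E_{qq}$ plus a multiple of $K$. This
multiple acts by zero, since the bracket and $E_{pp}-E_{qq}$ both kill $v$. The
elements $E_{pq}$ and $E_{qp}$ kill $v$ and are locally $\ad$-nilpotent on $U(\g^f)$,
so they act locally nilpotently on $M$. The assertion is now $\mathfrak{sl}_2$ theory.
\end{proof}

In particular, an outer entry can be moved to any vacant outer mode of the same sign
and the same class modulo $\Z$.

\begin{lem}\label{mixed}
No weight has both a positive and a negative outer entry.
\end{lem}

\begin{proof}
Suppose that $\mu_p=a>0$ and $\mu_q=-b<0$ are outer entries. For a large integer $k$,
move the first outwards by $bk$ and the second outwards by $ak$. The two new modes are
vacant and distinct, and the energy changes by $abk-bak=0$. This contradicts
\eqref{finite}.
\end{proof}

\subsection{The classification}

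\begin{prop}\label{hw}
If no weight has a negative outer entry, then $M$ is a highest weight module. If no
weight has a positive outer entry, then $M$ is a lowest weight module.
\end{prop}

\begin{proof}
We prove the first assertion; the second follows by reversing all signs. Let $M^0$ be
the sum of the weight spaces with zero outer entries, so that $v\in M^0$. A root vector
kills $M^0$ if its weight has a negative outer entry, and preserves $M^0$ if all outer
entries of its weight are zero. The other root vectors raise the energy. By the PBW
theorem, $M$ is spanned by products of these applied to $M^0$. It is therefore enough
to bound the energy below on $M^0$, since a weight vector of least energy is a highest
weight vector.

Let $w\in M^0$ be a non-zero vector of weight $\mu$, and let $p,q\in I$ with
$|q|<R\le p$. Then $E_{qp}w=0$ and $h_pw=0$, so by \eqref{rel}
\[
E_{qp}E_{pq}w=(-1)^{2q}h_qw .
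\]
The conditions $h_qw=0$ for all $|q|<R$ determine $\mu$. So, with at most one
exception, each weight $\mu$ of $M^0$ admits a $q$ such that $\mu+\ep_p-\ep_q$ is a
weight for all $p\ge R$. If $e(\mu)\le-2R$, take $p=q-e(\mu)$. We obtain a weight of
energy $0$ whose only non-zero outer entry is at $p$. Were $e$ unbounded below on
$M^0$, this would contradict \eqref{finite}.
\end{proof}

\begin{prop}\label{natural}
If some weight has a positive outer entry and some weight has a negative outer entry,
then $M\cong V$ or $M\cong V^\vee$.
\end{prop}

\begin{proof}
Since outer entries can be moved outwards, the hypothesis persists when $R$ is
increased. For $p>0>q$ the weight of $E_{qp}$ is $-\delta_p-\delta_{\bar q}$. By Lemma
\ref{mixed}, a weight vector with a positive outer entry is killed by $E_{qp}$ for all
sufficiently large $p$ and $-q$. The vectors with this last property form a submodule,
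because a given element of $\g^f$ supercommutes with $E_{qp}$ for large $p$ and $-q$.
So $v$ has the property. Starting from a negative outer entry, we get the same
conclusion for $E_{pq}$. After increasing $R$ we may thus assume that $E_{pq}v=0$
whenever $|p|,|q|\ge R$. By \eqref{rel}, $n=0$.

Lemma \ref{string} now applies to indices of opposite signs as well. With $j=k$, it
moves an outer entry to a distant mode and changes its sign. By Lemma \ref{mixed}, no
weight can then have two non-zero outer entries. If an outer entry had absolute value
at least $2$, Lemma \ref{string} with $j=\pm1$ would split it into two. Hence
\begin{equation}\label{one}
\text{the outer part of every weight is $0$ or of the form $\pm\delta_t$.}
\end{equation}
Some weight has outer part $\pm\delta_p$ with $p>0$. Property \eqref{one} and the
equality $n=0$ also hold for $M^\vee$, and we use nothing else below. So we may assume
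that a non-zero weight vector $w$ has outer part $\delta_p=\ep_p$.

Let $a,b\in I$ satisfy $\ep_a\ne-\ep_p$ and $\ep_b\ne\ep_p$, and choose an outer mode
$t\notin\{\bar a,\bar b,p\}$. By \eqref{one}, $E_{at}w=E_{tb}w=0$. Also $h_tw=0$, so
\eqref{rel} gives $E_{ab}w=0$, even if $a=b$. Thus $w$ has weight $\delta_p$, and it
is killed by every root vector whose weight has a non-negative entry at $p$. The same
is true of $e_p\in V$. Consequently $M$ and $V$ are irreducible quotients of the
module induced from one and the same character of a parabolic subalgebra of $\g^f$.
The generating weight space of the induced module is one dimensional, so its
irreducible quotient is unique.
\end{proof}

\begin{thm}\label{qf}
Let $\g$ be $\hgl$, $\hA$, $\hC$ or $\hD$. The irreducible quasi-finite $\g$-modules are
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the highest weight modules $L(\xi)$, with $\xi$ finitely supported;
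\item the lowest weight modules $L(\xi)^\vee$, with $\xi$ finitely supported;
\item the natural module $V$ and its dual $V^\vee$.
\end{enumerate}
The only repetitions are the trivial module $L(0)\cong L(0)^\vee$, and $V\cong V^\vee$
for $\hC$ and $\hD$.
\end{thm}

\begin{proof}
The listed modules are irreducible and quasi-finite. Propositions \ref{hw} and
\ref{natural}, with the criterion of \cite{LZ}, show that there are no others. The
degrees of $V$ and $V^\vee$ are unbounded in both directions. These two modules have
different weights in type $A$, and are identified by the bilinear form otherwise. A
module occurring in both (i) and (ii) is finite dimensional, hence killed by some
$\ft_R$. By \eqref{rel}, the ideal generated by $\ft_R$ is $\g$, so the module is
trivial.
\end{proof}

\section{Unitarizable modules and their free field realizations}\label{sect-un}

\subsection{Free fields}
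Call $n$ \emph{admissible} if it is a non-negative integer, even in type $C$. For such
$n$ let $G$ be the group of Section \ref{invariants} of the same type as $\g$. In types
$C$ and $D$ we take the form on $W$ to have a real orthogonal matrix $B$. Then
$G_c=G\cap U(n)$ is a maximal compact subgroup.

Let $\sA$ be the $\ast$-superalgebra generated by \emph{annihilators} $b_p^\alpha$ and
\emph{creators} $b_p^{\alpha*}$, for $p\in\Omega$ and $1\le\alpha\le n$. They are odd
exactly when $p\in\Z$, and the only non-trivial supercommutators are
$[b_p^\alpha,b_p^{\alpha*}]=1$. For $a\in I$ put
\[
u_a^\alpha=\begin{cases}
b_a^{\alpha*},&a>0,\\
b_a^\alpha,&a\le0,\ \text{type $A$},\\
\sum_\beta B_{\alpha\beta}\,b_{-a}^\beta,&a<0,\ \text{types $C$, $D$}.
\end{cases}
\]
The group $G$ acts on $\sA$ so that, for each $a$, the $u_a^\alpha$ transform as the
standard basis of $W$ and the $u_a^{\alpha*}$ as the dual basis. The action of $G_c$
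commutes with $\ast$. Let $\cU=U(\g^f)/(K-n)$. Up to renaming the generators, the
realizations of \cite[Section 5]{LZ} are the $\ast$-homomorphism
\[
\Phi:\cU\longrightarrow\sA^G,\qquad
\Phi(E_{ab})=s_b\sum_\alpha{:}u_a^\alpha u_b^{\alpha*}{:}\,,
\]
where the colons denote normal ordering. In particular
$\Phi(N_p)=\sum_\alpha b_p^{\alpha*}b_p^\alpha$. For $n=0$ we have $\sA=\C$ and $G=1$.

For $T\subset\Omega$ let $\sA_T$ be the subalgebra generated by the operators with modes
in $T$. Let $\Fock_T$ be its Fock space, which we identify with the algebra of creators.
It is a faithful unitarizable $\sA_T$-module. Write $\Fock=\Fock_\Omega$. The Howe
dualities of \cite{CW} and \cite[Section 5]{LZ} state that
\begin{equation}\label{howe}
\Fock\cong\bigoplus_\la L(\Lambda(\la))\otimes V_G^\la ,
\end{equation}
where $V_G^\la$ runs through all irreducible rational $G$-modules, and the
$L(\Lambda(\la))$ are pairwise non-isomorphic irreducible quasi-finite highest weight
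modules.

We relate $\Phi$ to Section \ref{invariants}. Let $X$ and $Y$ have bases $x_a$ and
$y_a$, $a\in I$, which are odd exactly when $a\in\Z$. They label the multiplets
$(u_a^\alpha)$ and $(s_au_a^{\alpha*})$; in types $C$ and $D$ we have $Y=X$ and
$y_a=\pm x_{-a}$. The map $E_{ab}\mapsto(x_a,y_b)$ identifies $\g^f/\C K$ with $Q$.
For the degree filtrations we then have
\[
\gr\cU=\Sym(Q),\qquad \gr\sA=\Sym(P),\qquad \gr\Phi=\phi .
\]
By Theorem \ref{FT}, $\Phi$ is surjective. For $\bar a\ne\bar b$, the operator
$\ad E_{ab}$ acts on $\Sym(Q)$ as the superderivation induced by
\begin{equation}\label{adj}
x_b\mapsto x_a,\qquad y_a\mapsto\pm y_b,
\end{equation}
the other basis vectors being sent to zero.

An $\sA$-module is \emph{smooth} if each vector is killed by almost all annihilators. An
\emph{$(\sA,G)$-module} is an $\sA$-module with a compatible, locally finite, rational
action of $G$. It is \emph{unitarizable} if it has a positive definite Hermitian form
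which is contravariant for $\sA$ and invariant under $G_c$. We use the same terms for
$\sA_T$. If $\cF$ is a smooth unitarizable $(\sA,G)$-module, then $\Phi$ makes $\cF^G$ a
smooth unitarizable $\g$-module of level $n$.

We shall use two standard facts.
\begin{enumerate}
\item[(F1)] Let $\cF$ be a smooth $\sA$-module, and let $\cE$ be the subspace killed by
the annihilators with modes in $T$. The map $\Fock_T\otimes\cE\to\cF$ is an injective
homomorphism. It is bijective if these annihilators act locally nilpotently. This is the
algebraic Stone--von Neumann theorem; compare \cite[\S9.13]{K}.
\item[(F2)] If $T$ contains almost all non-integral modes, then $\Fock_T$ contains every
irreducible $G$-module with infinite multiplicity. Indeed it contains infinitely many
copies of each $W^{\otimes k}\otimes W^{*\otimes l}$ with $k+l>0$.
\end{enumerate}

\subsection{The determinantal relations}
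Let $M\ne0$ be a unitarizable $\g$-module of level $n$, where at first $n$ is any scalar.
For a finite set $S\subset\Omega$ put
\[
M^S=\{v\in M\mid N_tv=0\text{ for all }t\notin S\}.
\]
By Lemma \ref{smooth-un}, $M$ is the union of the $M^S$. Decompose
$\g^f=\fu_S^-\oplus\fl_S\oplus\fu_S^+$ as follows. The subalgebra $\fl_S$ is spanned by
$K$ and the $E_{ab}$ with $\bar a,\bar b\in S$. The space $\fu_S^+$ is spanned by the
$N_t$ with $t\notin S$ and by the root vectors whose weight has a negative entry outside
$S$. The space $\fu_S^-$ is spanned by the remaining root vectors. Then $\fl_S$ preserves
$M^S$, and $\omega(\fu_S^-)\subset\fu_S^+$.

Call $(p,q)$ a \emph{test pair} for $S$ if $p>0>q$ are integers with
$\bar p,\bar q\notin S$, where $q=-p$ in type $C$ and $q\ne-p$ in type $D$.

\begin{lem}\label{positive}
The following statements hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
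\item $\fu_S^+M^S=0$.
\item The level $n$ is admissible, and $E_{pq}^mM^S=0$ for every test pair $(p,q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $v\in M$ and $p\in\Omega$. Choose a mode $t$ with $J_t=J_p$, $t-p\notin\Z$ and
$N_tv=0$. By \eqref{rel}, $[E_{pt},\omega(E_{pt})]=N_p+N_t$. Hence
$\langle v,N_pv\rangle\ge0$ by \eqref{odd}, and no $N_p$ has a negative eigenvalue. This
proves (i).

(ii) In types $A$ and $D$ put $e=E_{qp}$ and $f=E_{pq}$, so that
$[e,f]=K-N_p-N_{\bar q}$. In type $C$ put $e=\hf E_{qp}$ and $f=\hf E_{pq}$, so that
$[e,f]=\hf K-N_p$. In each case $e,[e,f],f$ is an $\mathfrak{sl}_2$-triple with
$\omega(e)=f$. For $v\in M^S$ we have $ev=0$ and $[e,f]v=(m-1)v$, with $m$ given by the
formula of Section \ref{invariants}. Therefore
\[
\|f^kv\|^2=k!\,(m-1)(m-2)\cdots(m-k)\,\|v\|^2\qquad(k\ge1).
\]
Taking $S$ with $M^S\neq0$, we see that $m$ is a positive integer. Then $f^mv=0$ for
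every $S$.
\end{proof}

Let $\cU_S\subset\cU$ be the subalgebra generated by $\fl_S$. Take a PBW basis of $\cU$
in root vectors and the $N_p$, with the factors from $\fu_S^-$ on the left and those from
$\fu_S^+$ on the right. Let $\pi_S:\cU\to\cU_S$ delete all basis monomials containing a
factor from $\fu_S^\pm$. This map preserves the filtration, and $\gr\pi_S$ sets to zero
every $(x_a,y_b)$ with $\bar a\notin S$ or $\bar b\notin S$. Lemma \ref{positive}(i) and
the inclusion $\omega(\fu_S^-)\subset\fu_S^+$ give
\begin{equation}\label{HC}
\langle v,xw\rangle=\langle v,\pi_S(x)w\rangle\qquad(x\in\cU,\ v,w\in M^S).
\end{equation}
In particular, if $x$ kills $M^S$, then so does $\pi_S(x)$.

\begin{prop}\label{kernel}
The kernel of $\Phi$ acts by zero on $M$. Hence $M$ is a unitarizable $\sA^G$-module.
\end{prop}

\begin{proof}
We may replace $M$ by $M\oplus\Fock$. Fix $S$, and let $\mathcal J\subset\cU_S$ be the
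annihilator of $M^S$. It is a two-sided ideal. Since $M^S$ contains the faithful
$\sA_S$-module $\Fock_S$, we have $\mathcal J\subset\cU_S\cap\ker\Phi$. It suffices to
prove equality for every $S$.

Choose a test pair $(p,q)$ and indices $a_1,\dots,a_m,b_1,\dots,b_m$ with modes in $S$.
Put
\[
z=(\ad E_{a_1p})\cdots(\ad E_{a_mp})(\ad E_{qb_1})\cdots(\ad E_{qb_m})\,(E_{pq}^m).
\]
The elements $E_{a_ip}$, $E_{qb_j}$ and $E_{pq}^m$ kill $M^S$ by Lemma \ref{positive}.
Hence $z$ kills $M^S$, and $\pi_S(z)\in\mathcal J$.

We compute the degree $m$ symbol of $\pi_S(z)$ from \eqref{adj}. Let
$\mathcal I\subset\Sym(Q)$ be the ideal generated by $(x_q,Y)$ and $(X,y_p)$. The
substitutions defining $\ad E_{a_ip}$ and $\ad E_{qb_j}$ all kill $x_q$ and $y_p$, so
they preserve $\mathcal I$. Modulo $\mathcal I$, these two operators act by the
substitutions $x_p\mapsto x_{a_i}$ and $y_q\mapsto\pm y_{b_j}$ alone. Moreover
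$\gr\pi_S$ kills $\mathcal I$. By Lemma \ref{polar}, the symbol of $\pi_S(z)$ is a
non-zero multiple of $\Delta(x_{a_1},\dots,x_{a_m};y_{b_1},\dots,y_{b_m})$.

By Theorem \ref{FT}, $\gr\mathcal J$ therefore contains the kernel of $\phi$ on
$\gr\cU_S$. The symbol of any $x\in\cU_S\cap\ker\Phi$ lies in this kernel. So we can
lower the degree of $x$ by subtracting an element of $\mathcal J$, and the difference is
again in $\cU_S\cap\ker\Phi$. Induction on the degree gives $x\in\mathcal J$.
\end{proof}

\subsection{Reconstruction of the free fields}
Let $\Av(a)=\int_{G_c}g\cdot a\,dg$ be the projection of $\sA$ onto $\sA^G$. It is a map
of $\sA^G$-bimodules and commutes with $\ast$. An element $\Av(a^*a)$ is not obviously
positive on $M$, because $a$ itself does not act on $M$. We get round this by making $a$
invariant with the help of unoccupied modes.

\begin{prop}\label{CP}
For any finite families $a_i\in\sA$ and $v_i\in M$,
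\[
\sum_{i,j}\langle v_i,\Av(a_i^*a_j)v_j\rangle\ge0 .
\]
\end{prop}

\begin{proof}
Choose a finite $S$ with $a_i\in\sA_S$ and $v_i\in M^S$ for all $i$. There is a finite
dimensional space $Z\subset L^2(G_c)$, stable under left translation and with an
orthonormal basis $f_k$, such that
\[
g\cdot a_i=\sum_kf_k(g)\,a_{ik},\qquad a_{ik}\in\sA_S .
\]
Let $T$ be the set of non-integral modes outside $S$. By (F2) there is a
$G_c$-equivariant isometry $\iota:Z\to\Fock_T$. Regard $\iota(f_k)$ as a polynomial in
creators, which commutes with $\sA_S$, and put
\[
c_i=\sum_ka_{ik}\,\iota(f_k)\in\sA .
\]
The function $F_i(g)=g\cdot a_i$ satisfies $h\cdot F_i(h^{-1}g)=F_i(g)$, so
$c_i\in\sA^G$. For $w,w'\in\Fock_S$, orthonormality gives
\[
\langle c_iw,c_jw'\rangle=\sum_k\langle a_{ik}w,a_{jk}w'\rangle
=\langle w,\Av(a_i^*a_j)w'\rangle .
\]
Write $c_i^*c_j=\Phi(z_{ij})$. Apply \eqref{HC} to the module $\Fock$, for which
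$\Fock^S=\Fock_S$. It shows that the elements $\Phi(\pi_S(z_{ij}))$ and $\Av(a_i^*a_j)$
of $\sA_S$ have the same matrix coefficients on $\Fock_S$, so they are equal. Now apply
\eqref{HC} to $M$, using Proposition \ref{kernel}. We obtain
$\langle v_i,\Av(a_i^*a_j)v_j\rangle=\langle c_iv_i,c_jv_j\rangle$. The sum in question
is thus $\|\sum_ic_iv_i\|^2$.
\end{proof}

\begin{lem}\label{invgen}
Every smooth $(\sA,G)$-module $\cF$ is generated by $\cF^G$.
\end{lem}

\begin{proof}
Suppose that $\cF\ne0$, and take a non-zero finite dimensional $G$-submodule $Z$. It is
killed by the annihilators with modes in some cofinite set $T$. By (F1), $\cF$ contains
$\Fock_T\otimes Z$, and by (F2) this has a non-zero invariant. So every non-zero smooth
$(\sA,G)$-module has a non-zero invariant. The quotient $\cF/\sA\cF^G$ has none, since
$G$ is reductive. It is therefore zero.
\end{proof}

\begin{thm}\label{main}
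Let $\g$ be $\hgl$, $\hA$, $\hC$ or $\hD$. Non-zero unitarizable $\g$-modules of level
$n$ exist if and only if $n$ is admissible. For admissible $n$, the functor
$\cF\mapsto\cF^G$ is an equivalence of categories
\[
\left\{\begin{array}{c}\text{smooth unitarizable}\\ (\sA,G)\text{-modules}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{unitarizable $\g$-modules}\\ \text{of level }n\end{array}\right\},
\]
the morphisms on each side being all module homomorphisms. It induces a bijection between
the submodules of $\cF$ and those of $\cF^G$. Every positive definite contravariant form
on $\cF^G$ extends uniquely to a positive definite, contravariant and $G_c$-invariant
form on $\cF$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{positive} and \eqref{howe}.

Let $M$ be unitarizable of level $n$. Let $\sA$ and $G$ act on the first factor of
$\sA\otimes M$, and define
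\begin{equation}\label{form}
\langle a\otimes v,a'\otimes v'\rangle=\langle v,\Av(a^*a')v'\rangle .
\end{equation}
This Hermitian form is contravariant and $G_c$-invariant. By Proposition \ref{CP} it is
positive semi-definite. The quotient $\cF$ by its radical is therefore a unitarizable
$(\sA,G)$-module. For $y\in\sA^G$, the element $y\otimes v-1\otimes yv$ lies in the
radical. As $\cF^G$ is the image of $\sA^G\otimes M$, the map $v\mapsto1\otimes v$ is an
isometric isomorphism of $\sA^G$-modules from $M$ onto $\cF^G$. If $v\in M^S$ and
$t\notin S$, then
\[
\sum_\alpha\|b_t^\alpha\otimes v\|^2=\langle v,N_tv\rangle=0 .
\]
Since $M$ generates $\cF$ and each element of $\sA$ involves finitely many modes, $\cF$
is smooth. By Lemma \ref{smooth-un}, $M\cong\cF^G$ as $\g$-modules. So the functor is
essentially surjective.

Now let $\cF$ be any smooth $(\sA,G)$-module. For a submodule $M'\subset\cF^G$ we have
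$(\sA M')^G=\Av(\sA)M'=M'$. Together with Lemma \ref{invgen}, this gives the bijection
between submodules. The same lemma shows that the functor is faithful.

To see that it is full, let $\psi:\cF_1^G\to\cF_2^G$ be a homomorphism, and let
$\Gamma\subset\cF_1\oplus\cF_2$ be the submodule generated by its graph. Then $\Gamma^G$
is the graph of $\psi$. Hence $\Gamma\cap(0\oplus\cF_2)$ has no non-zero invariants, and
it vanishes by Lemma \ref{invgen}. The projection $\Gamma\to\cF_1$ is onto by the same
lemma. So $\Gamma$ is the graph of an extension of $\psi$.

Finally, the construction above applies to any given form on $M$, and so extends it. Any
extension satisfies \eqref{form} on $\sA\cF^G=\cF$, and is therefore unique.
\end{proof}

\begin{rem}
Both the infinite matrices and the odd elements are essential. In type $A$, the algebra
$\g^f$ has a one dimensional unitarizable module of any real level, on which all root
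vectors and all $h_p$ act by zero. The Lie algebra $\widehat{\rm gl}_\infty$ has a
non-trivial unitarizable module of level zero, namely its natural module.
\end{rem}

\subsection{Irreducible unitarizable modules}
We first show that the list of \cite{LZ} is complete under much weaker hypotheses.

\begin{thm}\label{graded}
Let $M\neq0$ be a unitarizable $\g$-module.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $H$ and $K$ act locally finitely, then $M$ is a direct sum of modules
$L(\Lambda(\la))$. This applies to all weight modules and all quasi-finite modules.
\item If $M$ is a highest weight module, or if it is $\hf\Z$-graded with no proper non-zero
graded submodule, then $M\cong L(\Lambda(\la))$ for some $\la$. In particular, $M$ is
quasi-finite.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The operators $H$ and $K$ are symmetric, hence diagonalizable. We may assume that $M$
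has a level, and write $M=\cF^G$. On $\cF=\sA M$ the operator
$H=\sum_{p,\alpha}|p|\,b_p^{\alpha*}b_p^\alpha$ is diagonalizable with non-negative
eigenvalues. An annihilator of non-integral mode $p$ lowers the eigenvalues by $|p|>0$,
and the other annihilators have square zero. So all annihilators act locally nilpotently.
By (F1), $\cF\cong\Fock\otimes\cE$ for a rational $G$-module $\cE$. Now use \eqref{howe}.

(ii) A highest weight module is indecomposable and satisfies the hypothesis of (i). In the
graded case, Lemma \ref{smooth-un} gives $M=U(\g^f)v$ for any homogeneous $v\neq0$, so $M$
has countable dimension. Its endomorphisms of degree zero form a division algebra of at
most countable dimension over $\C$, which must be $\C$. Both $K$ and the operator acting on
$M_j$ as $H+j$ are such endomorphisms. Hence (i) applies, and the grading is given by $-H$
up to a constant. Every summand is then graded, so there is only one.
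\end{proof}

Now let $S$ be a finite set of non-integral modes, so that $\sA_S$ is the Weyl algebra in
$n|S|$ variables. For a unitarizable $(\sA_S,G)$-module $\cE$ put
\[
M(\cE)=(\Fock_{\Omega\setminus S}\otimes\cE)^G .
\]
Replacing $S$ by $S'\supset S$ and $\cE$ by $\Fock_{S'\setminus S}\otimes\cE$ does not
change this module. The case $S=\emptyset$, $\cE=(V_G^\la)^*$ gives $L(\Lambda(\la))$.

\begin{thm}\label{irreducible}
The irreducible unitarizable $\g$-modules are exactly the modules $M(\cE)$, where $n$ is
admissible, $S$ is a finite set of non-integral modes, and $\cE$ is an irreducible
unitarizable $(\sA_S,G)$-module. For fixed $n$ and $S$, we have $M(\cE)\cong M(\cE')$ if
and only if $\cE\cong\cE'$.
\end{thm}

\begin{proof}
By (F1), the submodules of $\Fock_{\Omega\setminus S}\otimes\cE$ correspond to those of
$\cE$, and $\cE$ is recovered as the common kernel of the annihilators with modes outside
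$S$. In view of Theorem \ref{main}, it remains to show that every irreducible unitarizable
$M$ has the stated form.

By Lemma \ref{smooth-un}, $M$ has countable dimension, so $K$ is a scalar as in the last
proof. Thus $M=\cF^G$ with $\cF$ irreducible. Take a non-zero vector of $\cF$, and let $S$
be the set of non-integral modes whose annihilators do not all kill it. Only finitely many
annihilators of integral mode act non-trivially on this vector. Applying a suitable product
of them, we obtain a non-zero vector killed by all annihilators with modes outside $S$.
The space $\cE$ of all such vectors is a non-zero $(\sA_S,G)$-module. By (F1) and
irreducibility, $\cF=\Fock_{\Omega\setminus S}\otimes\cE$.
\end{proof}

\begin{prop}\label{examples}
For every admissible $n>0$ there is a continuum of pairwise non-isomorphic irreducible
unitarizable $\g$-modules of level $n$ on which $H$ has no eigenvector.
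\end{prop}

\begin{proof}
Take $S=\{\hf,-\hf\}$ in type $A$, and $S=\{\hf,\frac32\}$ otherwise. As a unitary
$G_c$-module, the span of the creators with modes in $S$ is $W\oplus W^*$. This is the
complexification of the Euclidean space $\R^{2n}$ underlying $W$. We can therefore identify
$\sA_S$ with the polynomial differential operators in real variables $z_1,\dots,z_{2n}$, in
such a way that $\ast$ is the formal adjoint, the $z_i+\partial_i$ span the annihilators,
and $G_c$ acts by orthogonal changes of variables. For $t>0$ put
\[
\cE_t=\C[z_1,\dots,z_{2n}]\,e^{-t|z|^4}.
\]
The group $G_c$ acts locally finitely on $\cE_t$, and the $L^2$ product makes it a
unitarizable $(\sA_S,G)$-module. It is irreducible, being the twist of $\C[z]$ by the
automorphism $\partial_i\mapsto\partial_i-4t|z|^2z_i$.

The system $(\partial_i+4t|z|^2z_i)f=0$ has a non-zero solution in $\cE_{t'}$ only for
$t'=t$. The system $(\partial_i+z_i)f=0$ has a non-zero solution in no $\cE_t$. By Theorem
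\ref{irreducible}, the modules $M(\cE_t)$ are irreducible, pairwise non-isomorphic, and
different from all the $L(\Lambda(\la))$. If $H$ had an eigenvector in $M(\cE_t)$, it would
be diagonalizable there by irreducibility, contrary to Theorem \ref{graded}(i).
\end{proof}

\section{Other $\ast$-structures}\label{sect-signs}

We finally show that Theorem \ref{main} covers all the $\ast$-structures $\omega_s$ at
non-zero level. In this section $s$ is arbitrary, and $s^0$ denotes the function defining
$\omega$.

\begin{prop}\label{signs}
Suppose that $\omega_s$ preserves $\g$, and that $\g$ has a non-zero module of level
$n\ne0$ which is unitarizable with respect to $\omega_s$. Then there is an isomorphism of
Lie superalgebras $\g\to\g'$ taking $\omega_s$ to $\omega$ and $K$ to $\pm K$. Here
$\g'=\g$ in type $A$, and $\g'$ is $\hC$ or $\hD$ otherwise.
\end{prop}

\begin{proof}
Fix a unit vector $v$ and put $\eta_p=\langle v,h_pv\rangle$. By Lemma \ref{smooth-un},
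$\eta_p=0$ for $p\gg0$ and $\eta_p=n$ for $p\ll0$. Equations \eqref{odd} and \eqref{rel}
give
\begin{equation}\label{ineq}
(-1)^{2p}s_ps_t(\eta_p-\eta_t)\ge0\qquad(p-t\notin\Z).
\end{equation}
For $p\in\Z$ and $t\notin\Z$ of large absolute value, it follows that $s_ps_t=\sgn(n)$ if
$p<0<t$, and $s_ps_t=-\sgn(n)$ if $t<0<p$. So $s$ is eventually constant at each end of
each class of $I$ modulo $\Z$. The signs at the two ends agree for one class $I'$ and
differ for the other class $I''$.

Let $p\in I'$ be arbitrary. Adding the inequalities \eqref{ineq} for an index $t\gg0$ and
an index $t'\ll0$ in $I''$, we get $(-1)^{2p}s_ps_tn\ge0$. Hence $s$ is constant on $I'$.
Replacing $s$ by $-s$ if necessary, we may assume that it equals $1$ there. In types $C$
and $D$, conjugation by the diagonal matrix $ss^0$ preserves $\g$. This forces
$s_ts_{-t}$ to be constant on $I''$, and the constant is $-1$.

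Consequently there is a bijection $\tau:I\to I$ which maps $I'$ onto $I\cap\Z$, satisfies
$s=s^0\circ\tau$, and has $\tau(p)-p$ or $\tau(p)+p$ bounded. In types $C$ and $D$ we can
also arrange that $\tau(-p)=-\tau(p)$. The map $e_{pq}\mapsto e_{\tau(p)\tau(q)}$ is an
automorphism of the superalgebra of matrices with finitely many non-zero diagonals, and it
takes $\omega_s$ to $\omega$. It changes $\Str$ at most by a sign, and it sends $J$ to $J$
or $1-J$, up to a finite real diagonal matrix $F$. Since $\Str([F,x]y)=\Str(F[x,y])$ is a
coboundary, the map lifts to the central extension, compatibly with the $\ast$-structures
and with $K\mapsto\pm K$.

In types $C$ and $D$, the image of $\g$ is defined by a form which pairs $e_p$ with
$e_{-p}$, with values $\pm1$. This form is symmetric on one class modulo $\Z$ and
skew-symmetric on the other. Changing the signs of suitable basis vectors, which affects
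neither $\omega$ nor the cocycle, turns the image into $\hC$ or $\hD$.
\end{proof}

\end{document}
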